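# Invertible symmetric signings by induction on minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlson, Chandrasekaran, Chang and Kolla proved that a real symmetric matrix has an invertible symmetric signing if and only if its support graph has a perfect 2-matching. We give a short, constructive proof. Once the statement is extended to non-principal minors, it follows by induction, one entry at a time. The same induction finds an invertible signing in polynomial time and gives a lower bound on the number of such signings.

## 1. The theorem and its earlier proofs

Let $M=(m_{ij})$ be a real symmetric $n\times n$ matrix. A *signing* of $M$ is a **symmetric** matrix $A$ with $a_{ij}=\pm m_{ij}$ for all $i,j$, including $i=j$.

The *support graph* $G$ of $M$ has vertex set $[n]=\{1,\dots,n\}$ and an edge $\{i,j\}$ whenever $m_{ij}\ne0$. Nonzero diagonal entries give loops. A *perfect 2-matching* assigns a value in $\{0,1,2\}$ to each edge so that the values at every vertex sum to 2. A loop may be counted once or twice in this sum; the proof covers both conventions.

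The main structural theorem of [1] is the following.

**Theorem 1** ([1, Theorem 1.4]). *Every signing of $M$ is singular if and only if $G$ has no perfect 2-matching. Whether this holds can be decided in polynomial time.*

### Previous work

The proof in [1] takes a minimal family of permutations that contains a given nonzero term of the determinant and whose terms cancel under every signing. It shows that all members have the same loops and long cycles, and then that such terms cannot cancel. The authors remark that one can instead use the DeMillo–Lipton–Schwartz–Zippel lemma, or an averaging argument over signings.

The shortest published proof I know is by Akbari, Ghafari, Kazemian and Nahvi [2, Theorem 2.1], for adjacency matrices of simple graphs. They reduce the symbolic determinant modulo the relations $x_e^2=1$ and choose a spanning union of disjoint edges and cycles with the most single edges. They show that its monomial survives the reduction, and then apply Alon's Combinatorial Nullstellensatz.

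These proofs do not give an efficient way to find the signing. A separate argument in [1] does so for bipartite support. The later paper of Carlson, Chandrasekaran, Chang, Kakimura and Kolla [3] gives an efficient algorithm in general. The comparison below is with [1] and [2]; I have not examined the details of that algorithm.

### What is new

The proofs above have two stages. One identifies the determinant terms that agree as functions of all the signs, and compares them through their cycle structures. The other passes from this non-cancellation to a signing with nonzero determinant.

The proof below replaces both stages by a cofactor expansion in one variable. It uses no multivariate polynomials, averaging or extremal choice. From the earlier proofs it keeps only the observation that a perfect matching contributes a square, up to a fixed sign.

Put a variable $x$ in one symmetric pair of positions. The determinant becomes
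$$p(x)=\alpha x^2+\beta x+\gamma ,$$
and we want $p(m)\ne0$ or $p(-m)\ne0$ for a given $m\neq0$. The bipartite algorithm in [1, Lemma 2.4] also considers this quadratic, and its induction maintains $\gamma\ne0$. That is not enough in general, as $\det\left(\begin{smallmatrix}1&x\\x&1\end{smallmatrix}\right)=1-x^2$ shows.

**We maintain $\beta\ne0$ instead.** This always suffices, since $p(m)-p(-m)=2\beta m$. The coefficient $\beta$ is a nonzero multiple of a smaller minor, usually a non-principal one. So we induct over all minors.

## 2. The proof

For $I,J\subseteq[n]$ with $|I|=|J|$, let $M[I,J]$ be the submatrix with rows $I$ and columns $J$. A *transversal* of $M[I,J]$ is a bijection $\sigma:I\to J$ with $m_{i\sigma(i)}\ne0$ for all $i\in I$. Thus the transversals index the nonzero terms of $\det M[I,J]$. The empty determinant is 1.

**Theorem 2.** *Let $M$ be real and symmetric. If $M[I,J]$ has a transversal, then $\det A[I,J]\ne0$ for some signing $A$ of $M$.*

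**Proof.** We use induction on $|I|$, for all $M$ at once. If $I=J$ and every transversal consists of $|I|/2$ disjoint transpositions, then $\det M[I,I]$ is $(-1)^{|I|/2}$ times a nonempty sum of nonzero squares. So $A=M$ works. This includes the case $I=\emptyset$.

Otherwise, choose a transversal $\sigma$ and an index $i\in I$ such that

- $i\notin J$, if $I\ne J$;
- $i$ is not in a 2-cycle of $\sigma$, if $I=J$.

Let $j=\sigma(i)$, and *erase* the entries $(i,j)$ and $(j,i)$ of $M$, that is, replace them by 0. By the choice of $i$, no entry $(k,\sigma(k))$ with $k\neq i$ is erased. By induction, applied to $I\setminus\{i\}$ and $J\setminus\{j\}$, the new matrix has a signing $B$ for which the cofactor $c$ of position $(i,j)$ in $B[I,J]$ is nonzero.

Now write $x$ in the erased positions of $B$, and let $p(x)$ be the resulting minor on rows $I$ and columns $J$. By linearity in each row, $p$ has degree at most 2, and its linear coefficient $\beta$ is the sum of the cofactors in $B[I,J]$ of the positions holding $x$. If $I\times J$ contains one such position, then $\beta=c$. If it contains two, then $i\in J$, so $I=J$ and $B[I,J]$ is symmetric; hence $\beta=2c$. In both cases
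$$p(m_{ij})-p(-m_{ij})=2\beta m_{ij}\ne0 .$$
So one of the choices $x=\pm m_{ij}$ gives the required signing. ∎

What remains is the standard translation between transversals and perfect 2-matchings, which the earlier proofs also use.

**Proof of Theorem 1.** If $M$ has no transversal, then every term in the determinant of every signing is zero. If it has one, Theorem 2 with $I=J=[n]$ gives an invertible signing.

A transversal $\sigma$ of $M$ gives a perfect 2-matching. Put 2 on the edge of each 2-cycle and 1 on the edges of each longer cycle, and let the loop at each fixed point contribute 2.

Conversely, the edges of positive value in a perfect 2-matching form disjoint single edges, single loops and cycles that cover all vertices. Swapping the ends of each single edge, fixing the vertex of each loop and rotating each cycle gives a transversal. If loops are counted once, a component can also be a path with a loop at each end. In that case, swap consecutive pairs along the path and fix the last vertex if it is left over.

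Finally, a transversal of $M$ is a perfect matching in the bipartite graph that joins row $i$ to column $j$ when $m_{ij}\ne0$. The existence of a perfect matching in a bipartite graph can be decided in polynomial time [4]. ∎

## 3. Further consequences of the induction

This section is not needed for Theorem 1. In [1], finding and counting invertible signings each take a separate proof. Here both can be read off the proof of Theorem 2.

**Corollary 3 (search).** *Given a rational symmetric matrix whose support graph has a perfect 2-matching, one can find an invertible signing in polynomial time.*

**Proof.** Run the induction from $I=J=[n]$. To choose $(i,j)$, try each nonzero position in $I\times J$, subject to $i\notin J$ when $I\neq J$. Erase that position and its mirror image, and test whether the submatrix on $I\setminus\{i\}$ and $J\setminus\{j\}$ has a transversal. The positions that pass are exactly those the proof may choose. If none passes, we are in the base case.

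There are at most $n$ recursive calls. Each level uses at most $n^2$ bipartite matching tests and evaluates at most two determinants, whose entries are zeros or signed input entries. Rational determinants can be computed exactly in polynomial time [5]. ∎

This recovers [1, Theorem 1.5] and its extension to arbitrary support in [3].

**Corollary 4 (counting).** *Suppose $G=([n],E)$ has a perfect 2-matching. There is a set $F\subseteq E$ with $|F|\le n$, depending only on $G$, such that every choice of signs on $E\setminus F$ extends to an invertible signing of $M$. In particular, $M$ has at least $2^{|E|-n}$ invertible signings.*

**Proof.** At each step of the induction, choose the lexicographically first permitted position. This choice depends only on $I$, $J$ and the current zero pattern. Hence the set $F$ of erased edges depends only on $G$, and $|F|\le n$. The procedure changes no sign outside $F$. Start it from a signing of $M$ that has the prescribed signs on $E\setminus F$. ∎

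The bound in [1, Theorem 1.6] is $2^{|E|-n}/n!$, for adjacency matrices of simple graphs.

**Corollary 5 (other fields).** *Theorem 2 and the equivalence in Theorem 1 hold over every field of characteristic other than 2.*

**Proof.** The inductive step uses only $2\ne0$. In the base case, all transversals are perfect matchings of $G[I]$, and we claim there is only one. Two distinct ones, $\sigma$ and $\tau$, would have an alternating cycle of length at least 4 in their union. Rotating this cycle and following $\sigma$ elsewhere would give a transversal that does not consist of disjoint transpositions, a contradiction. So the determinant has exactly one nonzero term. ∎

The restriction on the field is necessary. In characteristic 2, the all-ones $2\times2$ matrix has a transversal, is singular, and is its own only signing.
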